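# One multiplier suffices: a short proof of global existence for radial null-form waves on extremal Reissner–Nordström

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Angelopoulos' theorem on global existence and decay for small spherically symmetric solutions of semilinear wave equations with the null condition on extremal Reissner–Nordström. It uses one explicit energy identity and integration along null rays. Only standard local existence theory is assumed; no linear decay result is quoted. The proof covers systems, including wave maps, and gives every decay exponent below $1$. The horizon instability follows by an ODE argument.

## 1. Introduction

### 1.1 The theorems

The extremal Reissner–Nordström exterior, including the event horizon $\mathcal H^+=\{r=M\}$, has metric

$$g=-D\,dv^2+2\,dv\,dr+r^2g_{\mathbb S^2},\qquad D=(1-M/r)^2,\qquad r\ge M.$$

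Put $T=\partial_v$, $Y=\partial_r$ and $t^*=v-r$. Fix $R>2M$. As in [1], $\Sigma_\tau$ is the union of $\{t^*=\tau,\ r\le R\}$ and the outgoing null cone from its outer boundary. We regard $\tau$ as a function on spacetime.

We consider spherically symmetric $\mathbb R^n$-valued solutions of

$$\Box_g\psi=g^{\alpha\beta}A(\partial_\alpha\psi,\partial_\beta\psi)+f. \tag{1}$$

Here $A=A(v,r,\psi)$ is a symmetric bilinear map $\mathbb R^n\times\mathbb R^n\to\mathbb R^n$, and $f=f(v,r,\psi)$ satisfies $|f|\le C|\psi|^3$ for $|\psi|\le1$. Fix an integer $m\ge3$. We assume that $A$ and $f$ are $C^m$, with derivatives of order at most $m$ bounded when $\psi$ ranges over a bounded set.

**Theorem 1.** *Let $2/3<\gamma<1$. There are $\varepsilon_0,C>0$, depending only on $M,R,\gamma,A,f$, with the following property. Take spherically symmetric Cauchy data in $H^m\times H^{m-1}$ on $\{t^*=0\}$, supported in $\{M\le r\le R\}$, with*

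$$\varepsilon:=\sup_{t^*=0}\big(|\psi|+|T\psi|+|Y\psi|\big)\le\varepsilon_0 .$$

*Then (1) has a unique $H^m$ solution on $\{t^*\ge0,\ r\ge M\}$. It vanishes for $\tau<0$, and for $\tau\ge0$,*

$$|\psi|\le \frac{C\varepsilon}{r(1+\tau)^{\gamma}},\qquad |T\psi|+|Y\psi|\le \frac{C\varepsilon}{r}.$$

This contains the main theorem of [1] (Theorem 1 there). That theorem has $A=A(\psi)$, $f=O(|\psi|^l)$ with $l$ sufficiently large (in particular $l>3$), and decay rate $(1+\tau)^{-3/5+\alpha}$. It assumes smallness in $H^m\times H^{m-1}$, which controls our $\varepsilon$ by Sobolev embedding. Its constants, like ours, depend on the support of the data.

We also recover the instability theorem of [1].

**Theorem 2.** *For these solutions, set $H=Y\psi+\psi/M$ on $\mathcal H^+$, and let $H_0$ be its initial value. Then $|H-H_0|\le C\varepsilon^2$, and $H$ has a limit $H_\infty$ as $v\to\infty$. Moreover, along $\mathcal H^+$,*

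$$v^{1-j}\,Y^j\psi\longrightarrow j!\,(-2M^2)^{1-j}H_\infty$$

*for $1\le j\le m-2$, hence for all $j\geq1$ if $A$, $f$ and the data are smooth. In particular, if $|H_0|>C\varepsilon^2$, then $Y\psi$ does not decay and $|Y^j\psi|\to\infty$ for all such $j\ge2$.*

### 1.2 Earlier proofs

For the linear equation, Aretakis [6] proved decay and discovered the horizon instability. Angelopoulos, Aretakis and Gajic [2] found the sharp rate $v^{-1}$ on $\mathcal H^+$.

Angelopoulos' proof [1] combines the $T$-energy, a Morawetz estimate, two further horizon currents and the $r^p$ hierarchy of Dafermos and Rodnianski [8]. It extracts decay by three dyadic pigeonhole arguments. A second bootstrap, with repeated integrations by parts along characteristics, bounds $Y\psi$. The symmetry assumption was removed in [3], with decay $v^{-1+\delta}$ near the horizon.

The simplest earlier treatment I know is that of Angelopoulos and Unger [5]. It needs no symmetry, and in spherical symmetry it extends [1] to systems. It uses $T$-energy and Morawetz estimates, an $r^p$ hierarchy, an $(r-M)^{-p}$ hierarchy, the pigeonhole argument, $L^1L^\infty$ estimates and characteristics. The spherically symmetric scheme of Angelopoulos, Kehle and Unger [4], for the coupled Einstein system, needs no commutation but retains both hierarchies and the pigeonhole argument.

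When $n=1$, $A=A(\psi)$ and $f=0$, Nirenberg's substitution linearizes (1). This still leaves the linear decay theory to be proved, and it does not apply to general systems.

### 1.3 What is new

The contribution is the proof. In view of [3, 5], I claim no novelty for the improved rate or for the extension to systems. There are two new steps.

1. **One explicit multiplier is coercive on the whole exterior** (Lemma 3). Its positivity reduces to $z(1-z)\le1/4$. It replaces all the energy estimates listed above, and it needs no cutoffs or Hardy inequalities.
2. **Decay comes from the pointwise derivative bounds being bootstrapped.** We insert a time weight into the identity. The bulk term absorbs the resulting error, except in shrinking neighbourhoods of the horizon and of null infinity. There the pointwise bounds make the error integrable. This removes both hierarchies and the pigeonhole argument.

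The method uses spherical symmetry and the exact metric, so it does not replace [3, 4, 5] in their more general settings.

Several ingredients are borrowed. The multiplier is the sum of the $p=1$ field of [8], its image under the Couch–Torrence inversion [7], and a Morawetz-type zeroth-order term. Local energy and $r$-weighted estimates were combined in other settings in [9, 11]. Trading a uniform bound for decay is in the spirit of Nash [12]. Our time function is a standard hyperboloidal one (compare [13]), and bounding $Y\psi$ along characteristics follows [1, 5].

## 2. Preliminaries

Rescale so that $M=1$, and put $L=2T+DY$ and $\underline L=-DY$. For spherically symmetric $\psi$, equation (1) reads

$$2r^2\,TY\psi+2r\,T\psi+Y\big((r-1)^2Y\psi\big)=r^2F,\qquad F=A(L\psi,Y\psi)+f. \tag{2}$$

### Local theory

We use the following standard fact.

> There is a unique $H^m$ solution on a maximal interval $0\le t^*<S_{\max}$. It is $C^{m-1}$ up to $r=1$ and vanishes for $\tau<0$. If $S_{\max}<\infty$, then $|\psi|+|T\psi|+|Y\psi|$ is unbounded.

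The horizon causes no difficulty here. For $U=(\psi,\xi,\zeta)=(\psi,L\psi,Y\psi)$, equation (2) is equivalent to the diagonal semilinear system

$$Y\psi=\zeta,\qquad Y\xi=F-\frac{\xi+D\zeta}{r},\qquad L\zeta=F-\frac{\xi+D\zeta}{r}-(YD)\zeta .$$

In the coordinates $(t^*,r)$ its speeds are $-1$, $-1$ and $D/(2-D)$. Backward characteristics therefore stay in $r\ge1$, and no boundary condition is needed. Picard iteration along them gives existence, uniqueness and finite propagation speed for $U\in C([0,S];H^{m-1})$. Moser's and Grönwall's inequalities bound this norm on finite intervals as long as $U$ is bounded. See [10, Chapters IV and VI] for these standard arguments.

### Symmetric variables

For $r>1$, let $x$ be the tortoise coordinate, $dx=dr/D$, and let $t=v-x$. Then $L=\partial_t+\partial_x$ and $\underline L=\partial_t-\partial_x$. Set

$$y=\frac1r,\qquad z=1-\frac1r,\qquad q=yz.$$

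With a prime denoting $d/dx$, we have

$$y+z=1,\qquad D=z^2,\qquad z'=-y'=q^2,\qquad q\le\tfrac14,\qquad \min(y,z)\le2q .$$

Put

$$\varphi=r\psi,\qquad P=\underline L\varphi,\qquad Q=L\varphi.$$

We have $-rD\,\Box_g\psi=L\underline L\varphi+(r''/r)\varphi$ and $r''/r=2q^3$. Also $rL\psi=Q-zq\varphi$ and $r\underline L\psi=P+zq\varphi$. Thus (1) becomes

$$LP=\underline LQ=G-2q^3\varphi,\qquad G=yA(Q-zq\varphi,\ P+zq\varphi)-rz^2f. \tag{3}$$

For a large constant $\Lambda\ge1$, define the time function

$$s=\Lambda+5R+v-2r-4\log r.$$

Direct differentiation gives

$$Ls=2y^2(1+2z),\qquad \underline Ls=2z^2(1+2y). \tag{4}$$

The function $s-\Lambda-\tau$ is $T$-invariant. It lies in $[0,5R]$ on the spacelike part of $\Sigma_0$, and by (4) it increases by a bounded amount along the null part. Hence

$$\Lambda+\tau\le s\le\Lambda+\tau+C. \tag{5}$$

All integrands below vanish for $\tau<0$, so we may always assume $s\ge\Lambda$. **Constants in $\lesssim$ depend only on $R,\gamma,A,f$, and never on $\Lambda$.** On the support of the data,

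$$|\varphi|+\frac{|P|}{z^2}+\frac{|Q|}{y^2}\lesssim\varepsilon,\qquad s\lesssim\Lambda. \tag{6}$$

## 3. The multiplier

Define

$$X=\frac Qy+\frac Pz+\frac45\,q\varphi,\qquad B=z^2|Q|^2+y^2|P|^2+q^3|\varphi|^2 .$$

**Lemma 3.** *Every $C^2$ solution of (3) satisfies*

$$\underline LE+L\underline E+K=2\,G\cdot X, \tag{7}$$

*where*

$$\begin{aligned}
E&=|Q|^2/y+\tfrac45\,q\,\varphi\cdot Q+\tfrac25(1+3y)\,q^2|\varphi|^2,\\
\underline E&=|P|^2/z+\tfrac45\,q\,\varphi\cdot P+\tfrac25(1+3z)\,q^2|\varphi|^2,\\
K&=z^2|Q|^2+y^2|P|^2-\tfrac85\,q\,P\cdot Q+\tfrac15(12-44q)\,q^3|\varphi|^2 .
\end{aligned}$$

*With absolute constants,*

$$E\approx |Q|^2/y+q^2|\varphi|^2,\qquad \underline E\approx |P|^2/z+q^2|\varphi|^2,\qquad K\ge B/5 .$$

*Proof.* Write $V=2q^3$, so that $G=\underline LQ+V\varphi=LP+V\varphi$. For any functions $a,b,w$ of $x$, the product rule gives

$$\begin{aligned}
2G\cdot aQ&=\underline L(a|Q|^2)+L(aV|\varphi|^2)+a'|Q|^2-(aV)'|\varphi|^2,\\
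2G\cdot bP&=L(b|P|^2)+\underline L(bV|\varphi|^2)-b'|P|^2+(bV)'|\varphi|^2,\\
2G\cdot w\varphi&=\underline L\big(w\varphi\cdot Q-\tfrac12w'|\varphi|^2\big)+L\big(w\varphi\cdot P+\tfrac12w'|\varphi|^2\big)\\
&\qquad-2wP\cdot Q+(2wV-w'')|\varphi|^2 .
\end{aligned}$$

Add these with $a=1/y$, $b=1/z$ and $w=\frac45q$. The stated formulas follow from

$$a'=z^2,\quad b'=-y^2,\quad q'=q^2(y-z),\quad (b-a)V=2q',\quad q''=2q^3(1-5q).$$

The last of these uses $(y-z)^2=1-4q$.

The bounds on $E$ follow from $\frac45q|\varphi||Q|\le\frac45|Q|^2+\frac15q^2|\varphi|^2$, and likewise for $\underline E$. The bound on $K$ follows from $2q|P||Q|\le z^2|Q|^2+y^2|P|^2$ and $12-44q\ge1$. ∎

## 4. Proof of Theorem 1

Fix $S<S_{\max}$ and work in $\{0\le t^*\le S,\ r>1\}$. The only bootstrap quantity is

$$N=N(S)=\sup\Big(s^\gamma|\varphi|+\frac{|P|}{z^2}+\frac{|Q|}{y^2}\Big).$$

It is finite and continuous in $S$, because $P/z^2=-Y\varphi$ is continuous up to the horizon and $r$ is bounded on the support of $\psi$ in each such slab.

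**Proposition 4.** *There are $\Lambda,\delta,C_*>0$, independent of $S$ and $\varepsilon$, such that $N\le\delta$ implies $N\le C_*\varepsilon$.*

*Proof.* Assume $N\le\delta\le1$, and put $k=1+\gamma$. For a point $p$, let $\Gamma_p$ and $\underline\Gamma_p$ be the integral curves of $L$ and $\underline L$ running from $\{t^*=0\}$ to $p$. Together with $\{t^*=0\}$, they bound a compact triangle $\Delta_p$ in the $(t,x)$-plane. Define

$$\mathcal E^2=\sup_p\Big(\int_{\Gamma_p}s^kE\,dt+\int_{\underline\Gamma_p}s^k\underline E\,dt\Big).$$

We bound $\mathcal E$ in terms of $N$, and then $N$ in terms of $\mathcal E$.

**Step 1. The nonlinearity.** By (3),

$$|G|\lesssim|P||Q|+q^2|\varphi|\big(|P|+|Q|+q|\varphi|+|\varphi|^2\big).$$

Since $\min(|P|,|Q|)\le N\min(y,z)^2\le4Nq^2$, we obtain

$$|G|\lesssim Nq^2\big(|P|+|Q|+q|\varphi|+|\varphi|^2\big). \tag{8}$$

This is all we use about $G$. The transport equations in (3) and the relations (4), (6), (8) are invariant under the exchange

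$$(y,L,Q,E,\Gamma_p)\longleftrightarrow(z,\underline L,P,\underline E,\underline\Gamma_p).$$

Each estimate along $\Gamma_p$ therefore has a mirror image along $\underline\Gamma_p$.

**Step 2. The energy estimate.** Multiplying (7) by $s^k$ gives

$$\underline L(s^kE)+L(s^k\underline E)+\tfrac15s^kB\le 2s^k|G||X|+ks^{k-1}e, \tag{9}$$

where $e=E\,\underline Ls+\underline E\,Ls$.

We have $q|X|\lesssim B^{1/2}$, and (8) gives $|G|/q\lesssim N(B^{1/2}+q|\varphi|^2)$. Hence

$$|G||X|\lesssim NB+N^5q^2s^{-4\gamma}.$$

By (4) and Lemma 3, $e\lesssim z^2|Q|^2/y+y^2|P|^2/z+q^2|\varphi|^2$. This gives two bounds:

$$e\lesssim B/q,\qquad e\lesssim B+N^2q^2(q+s^{-1}). \tag{10}$$

The first is immediate. For the second, use $|\varphi|^2\le N^2/s$, the inequality

$$z^2|Q|^2/y=z^2|Q|^2+z^3|Q|^2/y\le B+N^2q^3,$$

and its mirror image.

Apply the first bound in (10) where $qs\ge C_0$, and the second where $qs<C_0$. The terms containing $B$ on the right of (9) then total at most

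$$C\big(\delta+C_0^{-1}+\Lambda^{-1}\big)s^kB.$$

Fix $C_0$ large. For all large $\Lambda$ and small $\delta$, these terms are absorbed on the left, leaving

$$\underline L(s^kE)+L(s^k\underline E)\le Cq^2\Big(N^2s^{k-2}\,\mathbf 1_{\{qs<C_0\}}+N^5s^{k-4\gamma}\Big). \tag{11}$$

Integrate (11) over $\Delta_p$. By the divergence theorem, the left side gives twice the sum of the two fluxes defining $\mathcal E^2$, minus the initial flux. By (6), the initial flux satisfies

$$\int_{\Delta_p\cap\{t^*=0\}}s^k\big(z^2E+(2-z^2)\underline E\big)\,dx\lesssim\Lambda^k\varepsilon^2\int_{r\le R}z^2\,dx\lesssim\Lambda^2\varepsilon^2,$$

since $z^2dx=dr$.

On the right side, change variables using $q^2\,dt\,dx=ds\,dz$. For fixed $s$, the set $\{z\in(0,1):q<C_0/s\}$ has length at most $4C_0/s$. The integral is therefore bounded by a constant times

$$N^2\int_\Lambda^\infty s^{\gamma-2}\,ds+N^5\int_\Lambda^\infty s^{1-3\gamma}\,ds .$$

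Both integrals converge because $2/3<\gamma<1$. Thus

$$\mathcal E\lesssim\Lambda\varepsilon+\Lambda^{-(1-\gamma)/2}N+N^2. \tag{12}$$

**Step 3. The derivatives.** Along $\Gamma_p$ we have $z\le z_p:=z(p)$, $q^2dt=dz$ and $y^2dt\le ds$. Since $k>1$, Cauchy–Schwarz gives

$$\int_{\Gamma_p}y|Q|\,dt\le\Big(\int_{\Gamma_p}s^k|Q|^2dt\Big)^{1/2}\Big(\int_1^\infty s^{-k}ds\Big)^{1/2}\lesssim\mathcal E. \tag{13}$$

By (3) and (8),

$$|LP|\lesssim q^3|\varphi|+Nq^2\big(|P|+|Q|+|\varphi|^2\big).$$

The four integrals over $\Gamma_p$ satisfy

$$\int q^3|\varphi|\,dt\le\Lambda^{-\gamma}N\int_0^{z_p}z\,dz,\qquad \int q^2|P|\,dt\le Nz_p^2,$$

$$\int q^2|Q|\,dt\lesssim\mathcal E z_p^2,\qquad \int q^2|\varphi|^2dt\le N^2z_p^2\int_1^\infty s^{-2\gamma}ds .$$

At the initial point of $\Gamma_p$ we have $|P|\lesssim\varepsilon z_p^2$. Integrate $LP$, divide by $z_p^2$, and add the mirror estimate. This yields

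$$\frac{|P|}{z^2}+\frac{|Q|}{y^2}\lesssim\varepsilon+\Lambda^{-\gamma}N+N^2+\mathcal E. \tag{14}$$

**Step 4. The field.** By (4),

$$|L(z^2s^\gamma\varphi)|\lesssim s^\gamma q^2|\varphi|+s^\gamma z^2|Q| .$$

We integrate this along $\Gamma_p$. The first term contributes $O(\mathcal E)$ by Cauchy–Schwarz, since $2\gamma<k$ and $\int q^2dt\le1$.

For the second term, put $\theta=2\gamma/k\in(0,1)$. From $|Q|\le Ny^2$ we get

$$s^\gamma z^2|Q|\le\big(s^k|Q|^2/y\big)^{\theta/2}\,N^{1-\theta}\,q^{2-3\theta/2}.$$

Hölder's inequality bounds its integral by

$$C\,\mathcal E^\theta N^{1-\theta}\Big(\int_0^1q^{\mu-2}\,dz\Big)^{1-\theta/2},\qquad \mu=\frac{4-3\theta}{2-\theta}.$$

The last integral is finite because $\mu>1$. Add the mirror estimate, and use (6) and $y^2+z^2\ge\frac12$, to obtain

$$s^\gamma|\varphi|\lesssim\Lambda\varepsilon+\mathcal E+\mathcal E^\theta N^{1-\theta}. \tag{15}$$

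**Step 5. Closing.** Add (14) and (15) and take the supremum. Young's inequality gives $C\mathcal E^\theta N^{1-\theta}\le\frac12N+C'\mathcal E$. Inserting (12), we find

$$N\le C_1\Lambda\varepsilon+C_1\big(\Lambda^{-(1-\gamma)/2}+\delta\big)N,$$

with $C_1$ independent of $\Lambda$ and $\delta$. Choose $\Lambda$ large and $\delta$ small, so that the last term is at most $N/2$. Then $N\le2C_1\Lambda\varepsilon$. ∎

**Conclusion.** Fix this $\Lambda$; constants may now depend on it. By (6), we can choose $\varepsilon_0$ so small that $N(0)<\delta$ and $C_*\varepsilon_0<\delta$. By continuity and Proposition 4, $N(S)\le C_*\varepsilon$ for all $S<S_{\max}$. Now

$$r\psi=\varphi,\qquad 2rT\psi=P+Q,\qquad rY\psi=-P/z^2-\psi .$$

Together with (5), these identities give the estimates of Theorem 1 for $r>1$. They extend to $r=1$ by continuity. The continuation criterion then forces $S_{\max}=\infty$. This proves Theorem 1. ∎

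## 5. Proof of Theorem 2

**Almost conservation.** In (13), let $p$ tend to a point of $\mathcal H^+$. Outgoing rays solve $dr/dv=D/2$ and satisfy $dt=dv/2$. Hence $\Gamma_p$ converges to a segment of $\mathcal H^+$, on which $yQ=2T\psi$. Since $\mathcal E\lesssim\varepsilon$ by (12), we obtain

$$\int_{\mathcal H^+}|T\psi|\,dv\lesssim\varepsilon. \tag{16}$$

From now on, everything is evaluated at $r=1$, where $v\ge1$. Equation (2) gives

$$TH=A(T\psi,Y\psi)+f/2.$$

By (16) and Theorem 1, $\int_1^\infty|TH|\,dv\lesssim\varepsilon^2$. This proves the assertions about $H$.

**Higher derivatives.** Write $\eta$ for any continuous function with $\int_1^v|\eta|=o(v)$. Examples are $\psi$, $T\psi$, $TH$, $1/v$, and their products with bounded continuous functions. We show by induction that

$$Y^j\psi=\big(c_jH_\infty+o(1)\big)v^{j-1},\qquad TY^j\psi=v^{j-1}\eta,\qquad c_j=j!\,(-2)^{1-j}. \tag{17}$$

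For $j=1$ this follows from $Y\psi=H-\psi$.

Assume (17) up to order $j$. Put $W=Y^{j+1}\psi$ and apply $Y^j$ to (2). At $r=1$ the left side is

$$2TW+j(j+1)Y^j\psi+v^{j-1}\eta.$$

The chain rule gives $Y^a[A(v,r,\psi)]=O(v^{a-1})$ for $1\le a\le j$. The right side of (2) has three parts.

- The part $2r^2A(T\psi,Y\psi)$ produces terms $Y^a(2r^2A)(TY^b\psi,Y^{c+1}\psi)$ with $a+b+c=j$. The term with $c=j$ is $2A(T\psi,W)$. Every other term has the form $v^{a+b-1}\eta\cdot O(v^c)=v^{j-1}\eta$.
- In $(r-1)^2A(Y\psi,Y\psi)$, two derivatives must fall on $(r-1)^2$. The result is $O(v^{j-2})$.
- The part $r^2f$ contributes $O(|\psi|v^{j-1}+v^{j-2})$, because $f$ and $\partial_\psi f$ vanish at $\psi=0$.

Therefore

$$TW=A(T\psi,W)-\tfrac12j(j+1)\,Y^j\psi+v^{j-1}\eta. \tag{18}$$

Grönwall's inequality and (16) give $W=O(v^j)$. By (16) and dominated convergence, $\int_1^v|T\psi||W|=o(v^j)$. The last term of (18) also integrates to $o(v^j)$. Hence

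$$W=\Big(-\frac{j+1}{2}\,c_jH_\infty+o(1)\Big)v^j .$$

Equation (18) also shows that $TW=v^j\eta$. This is (17) at order $j+1$. Restoring $M$ by scaling proves Theorem 2. ∎

**The sign condition in [1].** The blow-up statement in [1] assumes $\psi>0$ and $Y\psi>0$ on the initial horizon sphere, so that $H_0>0$. For small multiples of a fixed profile, $H_0$ is proportional to $\varepsilon$. Thus $H_0>C\varepsilon^2$, and Theorem 2 applies.

In the case worked out in [1], namely $n=1$, $A=A(\psi)$ and $f=0$, no profile-dependent smallness is needed. Define Nirenberg's function by $\Phi(0)=0$ and $\Phi_\psi=\exp(-\int_0^\psi A)$. By (2), the quantity $\Phi_\psi(\psi)\,Y\psi+\Phi(\psi)$ is constant on $\mathcal H^+$. It is initially positive and tends to $H_\infty$, so $H_\infty>0$.
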